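\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}
\renewcommand{\partname}{Chapter}
\renewcommand{\thepart}{\arabic{part}}

\title{On The Tower Paradigm for Locally Testable Codes:\\
A Short Proof from Vertex Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First and Kaufman showed that one sheaf on one high dimensional expander,
subject to finitely many conditions, generates a family of good locally
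testable codes along a tower of coverings. We give a short proof of this
theorem, in every dimension and under weaker hypotheses.

The difficult part of the theorem is a local-to-global principle for
cosystolic expansion. We derive it from a single lemma about sets: in a small
set of faces, each face can choose one of its own vertices so that adjacent
faces rarely choose differently. The lemma follows by induction on the
dimension from Markov's inequality and the expander mixing lemma. Coboundary
expansion is then needed only at the links of vertices.
\end{abstract}

\section{Introduction}

\paragraph{Locally Testable Codes From Sheaves.}
A code is locally testable if a test reading a bounded number of letters
accepts every codeword, and rejects any other word with probability at least
proportional to its distance from the code. A family of such codes (LTCs) is
\emph{good} if its rate and relative distance stay bounded away from $0$. The
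$k$-cocycles of a sheaf on a simplicial complex form a code with an obvious
test: evaluate the coboundary at a random $(k+1)$-face. This test reads $k+2$
letters, so $k=0$ gives two queries.

\paragraph{The Tower Paradigm.}
The main theorem of First and Kaufman \cite[Theorem~11.1]{FK22} concerns the
cocycle codes obtained by pulling a fixed sheaf back along a tower of
coverings. It gives conditions under which they are good LTCs with a
linear-time decoder. The rate comes from an inequality between two cohomology
dimensions. Everything else comes from a \emph{local-to-global principle}
\cite[Theorem~8.1]{FK22}: if the links expand, then so do all small locally
minimal cochains. Most of the work lies in this principle.

\paragraph{Known Proofs of The Local-to-Global Principle.}
There are two approaches. The first is due to Kaufman, Kazhdan and Lubotzky
\cite{KKL} and Evra and Kaufman \cite{EK}, and was extended to sheaves in
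\cite{FK22,FK24}. In the form given in \cite{FK22}, it builds a hierarchy of
heavy faces, follows descending chains to terminal faces, proves that the
terminal face is unique outside a bad set, and bounds the overcounting on that
set. A recent version for lossless cubical complexes, by Cohen, Leigh, Reiner,
Ta-Shma and Tzalik \cite{CLRTT}, also works with terminal faces and their
overlaps.

The second approach, due to Kaufman and Mass \cite{KM22} and Dikstein and Dinur
\cite{DD}, bounds the weight of locally minimal \emph{cocycles} with constant
coefficients. The proof in \cite{DD} is the simplest earlier one that we know.
It compares the $\ell^2$-norms of successive averages of the support. Each
comparison uses an operator estimate for an auxiliary random walk, together
with coboundary expansion at the links of the corresponding dimension. Kaufman
and Mass \cite{KM25} combine the two approaches to treat sheaves and cochains
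that are not cocycles.

\subsection{Main Contributions}

\paragraph{A Short Proof.}
We prove the tower paradigm (Theorem~\ref{TH:tower}) and the local-to-global
principle (Theorem~\ref{TH:ltg}), with constants in the latter at least as good
as those of \cite[Theorem~8.1]{FK22}. The one result used without proof is
Oppenheim's Trickling Down Theorem. As in \cite{FK22}, it serves only to
transfer the spectral hypothesis to all links. The argument has no descending
chains, terminal faces or operators on functions of higher faces.

\paragraph{Vertex Links Suffice.}
For general $k$, the simplicial criteria above assume coboundary expansion at
the links of faces of every relevant dimension. We assume it only at vertices.
The expansion ratio we obtain is linear in that one local constant, whereas
the ratio in \cite{KM25} involves a product of $k+1$ local constants. In one
respect \cite{KM22,DD,KM25} remain stronger: their smallness thresholds avoid
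the doubly exponential dependence on $k$, which we share with \cite{FK22}.

\subsection{Conceptual and Methodological Contributions}

\paragraph{A Statement That Admits Induction.}
The new ingredient is Lemma~\ref{LM:roots}. It partitions a small set of faces
into pieces lying in vertex stars, with little contact between different
pieces. The lemma mentions neither sheaves nor cochains, so it can be applied
inductively to the heavy faces one dimension down. This is what removes the
need to study the whole hierarchy at once.

\paragraph{Borrowed Ideas.}
Local minimality, greedy correction, the definition of a heavy face, and the
use of mixing at faces that are not heavy all come from \cite{KKL,EK}. Cutting
a cochain into local pieces, each of which stays minimal, is taken from
\cite{EK,FK22}. In \cite{CLRTT}, a decomposition into overlapping pieces is
isolated as a separate step, with an inequality resembling our
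\eqref{EQ:split}. The rate argument streamlines \cite[\S10]{FK22}. It rests on
the classical nilpotence argument for mod-$p$ Betti numbers in $p$-towers
\cite{Far,BLLS}.

\section{Overview of The Proof}

\paragraph{Choosing Roots.}
Let $f$ be a small locally minimal cochain. Ask each face in its support to
choose one of its vertices as a \emph{root}, and let $f_v$ be the part of $f$
rooted at $v$. Whatever the choices, $f_v$ has a large coboundary, because the
link of $v$ expands. The coboundaries of different pieces can cancel only where
two adjacent faces have different roots. It therefore suffices to make such
conflicts rare.

Call a face of one dimension lower \emph{heavy} if a noticeable fraction of the
faces just above it are in the support. Root the heavy faces by induction, and
let each face of the support copy the root of a heavy facet, if it has one.
Two faces of the support rarely meet along a facet that is not heavy, by
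mixing. If they meet along a heavy facet and disagree, then one of them
contains two heavy facets that disagree, which is rare by induction.

\paragraph{Organization of The Paper.}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:ltg} proves
the local-to-global principle, Section~\ref{sec:rate} bounds the rate, and
Section~\ref{sec:tower} deduces the tower paradigm.

\part{Foundations}

\section{Preliminaries}\label{sec:prelim}

\subsection{Complexes and Weights}

Throughout, $X$ is a \emph{$d$-complex}: a finite simplicial complex whose
maximal faces all have dimension $d$. We write $X(j)$ for its $j$-faces and
$X_z=\{x-z : z\subseteq x\in X\}$ for the link of $z$, so that
$X_\emptyset=X$. The \emph{facets} of a $j$-face are its $j+1$ subfaces of
dimension $j-1$. We call $X$ \emph{strongly connected} if all its links of
dimension at least $1$ are connected. The letter $Q$ denotes an upper bound on
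the number of $d$-faces through a vertex.

Pick a uniformly random $d$-face and list its vertices in uniformly random
order as $v_0,\dots,v_d$. The \emph{weight} of $x\in X(j)$ is
\[
w(x)=\Pr\big[\{v_0,\dots,v_j\}=x\big].
\]
This is a probability measure on each $X(j)$. Conditioned on
$\{v_0,\dots,v_{j-1}\}=z$, the sequence $v_j,\dots,v_d$ is the corresponding
random list for $X_z$.

\subsection{Spectral Expansion and Mixing}

Let $\lambda_2(X)$ be the second largest eigenvalue of the reversible walk
$v_0\to v_1$. If $\alpha\ge 0$ and $\lambda_2(X)\le\alpha$, then every set of
vertices $S$ satisfies
\begin{equation}\label{EQ:mix}
\Pr[v_0,v_1\in S]\le (w(S)+\alpha)\,w(S).
\end{equation}
Indeed, the indicator of $S$ is the constant $w(S)$ plus an orthogonal function
of squared norm at most $w(S)$. We call $X$ \emph{$\alpha$-mixing} if
\eqref{EQ:mix} holds in every link of dimension at least $1$, including $X$.

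\begin{thm}[Oppenheim \cite{Opp}]\label{TH:opp}
Let $X$ be a strongly connected $d$-complex and let $0\le\lambda\le\frac1d$.
If $\lambda_2(X_z)\le\lambda$ for all $z\in X(d-2)$, then
$\lambda_2(X_z)\le\frac{\lambda}{1-(d-2-i)\lambda}$ for all $z\in X(i)$ with
$-1\le i\le d-2$. In particular, $X$ is $d\lambda$-mixing.
\end{thm}

\subsection{Sheaves}

A \emph{sheaf} $\calF$ on $X$ assigns an abelian group $\calF(x)$ to each
nonempty face, and a homomorphism $\res_{y\leftarrow x}:\calF(x)\to\calF(y)$
to each inclusion $x\subsetneq y$, compatibly with composition. In an
\emph{$\F$-sheaf} these are finite dimensional vector spaces and linear maps
over a field $\F$. The group $C^j=C^j(X,\calF)$ consists of the alternating
functions $f$ on ordered $j$-faces with $f(x)\in\calF(x)$; it is $0$ for
$j<0$. The coboundary is
\[
\delta f(y)=\sum_{i=0}^{j+1}(-1)^i\res_{y\leftarrow y_i}f(y_i),
\]
where $y_i$ is $y$ without its $i$-th vertex. We have $\delta\delta=0$, and we
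put $Z^j=\ker(\delta|_{C^j})$, $B^j=\delta C^{j-1}$ and, for $\F$-sheaves,
$h^j=\dim Z^j/B^j$. Cochains are measured by $\|f\|=w(\supp f)$, and $\dist$
refers to this norm. The norm takes finitely many values, so distances to sets
are attained. A union bound gives $\|\delta f\|\le(j+2)\|f\|$.

The pair $(X,\calF)$ is a \emph{$(\mu,\gamma)$-cosystolic expander} in
dimension $k$ if $\|\delta f\|\ge\mu\dist(f,Z^k)$ for all $f\in C^k$, and
$\|f\|\ge\gamma$ for all $f\in Z^k-B^k$.

\subsection{Expanding Stars and Locally Minimal Cochains}\label{subsec:stars}

For a vertex $v$, let $C^j_v\subseteq C^j$ consist of the cochains supported on
faces containing $v$. Then $\delta C^j_v\subseteq C^{j+1}_v$. A cochain
$f\in C^j$ is \emph{locally minimal} if $\|f\|\le\|f-b\|$ for every vertex $v$
and every $b\in\delta C^{j-1}_v$. We say that \emph{the stars $\veps$-expand in
dimension $j$} if
\begin{equation}\label{EQ:star}
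\|\delta g\|\ge\veps\dist(g,\delta C^{j-1}_v)
\qquad\text{for every vertex $v$ and every $g\in C^j_v$.}
\end{equation}

This is coboundary expansion of the vertex links, up to normalization. Give
$X_v$ the coefficients $\calF_v(x)=\calF(x\cup\{v\})$, the empty face included.
The map $g\mapsto g(\,\cdot\,,v)$ identifies $C^j_v$ with
$C^{j-1}(X_v,\calF_v)$, commutes with $\delta$, and divides norms by
$(j+1)w(v)$. Hence \eqref{EQ:star} with $\veps=\frac{j+2}{j+1}\beta$ is
equivalent to
\begin{equation}\label{EQ:link}
\|\delta g\|\ge\beta\dist\big(g,B^{j-1}(X_v,\calF_v)\big)
\qquad\text{for every $v$ and every $g\in C^{j-1}(X_v,\calF_v)$.}
\end{equation}
In \cite{FK22}, this is called \emph{$0$-local $\beta$-coboundary expansion in
dimension $j$}.\footnote{There, the left side of \eqref{EQ:link} is multiplied
by the weight of the $(j-1)$-faces of $X_v$ with nonzero coefficient group, and
the right side by the same quantity for $j$-faces. The first factor is at most
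$1$. The second equals $1$ under the nonvanishing hypotheses of
\cite[Theorems~8.1 and~11.1]{FK22}. So the condition assumed there implies
\eqref{EQ:link}.}

\subsection{Coverings and Cocycle Codes}

A \emph{covering} $u:Y\to X$ is a surjective simplicial map which, for each
vertex $v$, maps the faces containing $v$ bijectively to those containing
$u(v)$. The \emph{pullback} $u^*\calF$ has groups $\calF(u(y))$ and the
restriction maps of $\calF$. Thus $u$ identifies the link of a nonempty face,
with its coefficients, with the link of its image. For a prime $p$, the
covering is \emph{$C_p$-Galois} if some automorphism $\sigma$ of $Y$ acts as a
$p$-cycle on the full preimage of each nonempty face.

Suppose that $\F$ is finite and $\calF(x)=\Sigma=\F^m$ for all $x\in X(k)$.
The \emph{$k$-cocycle code} is $Z^k\subseteq C^k\cong\Sigma^{X(k)}$, and its
rate is $\dim Z^k/\dim C^k$. Its tester picks $y\in X(k+1)$ uniformly and
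accepts $f$ if $\delta f(y)=0$. Write $|f|=|\supp f|/|X(j)|$ for $f\in C^j$.
The tester rejects with probability $|\delta f|$, and it has \emph{soundness}
$s$ if $|\delta f|\ge s\min_{f_0\in Z^k}|f-f_0|$ for all $f$. Every nonempty
face lies in at least one and at most $Q$ $d$-faces, so two $j$-faces have
weights within a factor $Q$ of each other. Therefore
\begin{equation}\label{EQ:ham}
Q^{-1}\|f\|\le|f|\le Q\|f\|.
\end{equation}

\part{The Tower Paradigm}

\section{A Local-to-Global Principle from Vertex Links}\label{sec:ltg}

Given $k\ge0$ and $\veps,\veps'>0$, put
\[
\eta=\frac{\veps}{16(k+1)^2(k+2)},\qquad
\eta'=\frac{\veps'}{16(k+2)^2(k+3)},\qquad
\gamma=\eta^{2^{k+1}-1},\qquad
\gamma'=(\eta')^{2^{k+2}-1},
\]
and let $K=\frac{(k+1)Q}{d+1}\binom{d+1}{k+2}$.

\begin{thm}\label{TH:ltg}
Let $\calF$ be a sheaf on a strongly connected $d$-complex $X$, with
$d\ge k+2$. Assume:
\begin{enumerate}[label=(\arabic*)]
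\item the stars $\veps$-expand in dimension $k$ and $\veps'$-expand in
dimension $k+1$;
\item $\lambda_2(X_z)\le\frac1d\min\{\eta^{2^k},(\eta')^{2^{k+1}},1\}$ for all
$z\in X(d-2)$.
\end{enumerate}
Then:
\begin{enumerate}[label=(\roman*)]
\item $\|\delta f\|\ge\frac{\veps}{2}\|f\|$ for all locally minimal $f\in C^k$
with $\|f\|\le\gamma$;
\item $\|\delta f\|\ge\frac{\veps'}{2}\|f\|$ for all locally minimal
$f\in C^{k+1}$ with $\|f\|\le\gamma'$;
\item $(X,\calF)$ is a $(\min\{\gamma',K^{-1}\},\gamma)$-cosystolic expander in
dimension $k$.
\end{enumerate}
\end{thm}

The substance of the theorem is the following statement about one dimension.

\begin{thm}\label{TH:small}
Let $\calF$ be a sheaf on an $\alpha$-mixing $d$-complex $X$, where $d\ge k+1$
and $\alpha\le\min\{\eta^{2^k},1\}$. If the stars $\veps$-expand in dimension
$k$, then $\|\delta f\|\ge\frac{\veps}{2}\|f\|$ for all locally minimal
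$f\in C^k$ with $\|f\|\le\gamma$.
\end{thm}

\begin{remark}\label{RM:compare}
These statements contain Theorems~8.1 and~8.2 of \cite{FK22}. There the links
of $i$-faces have coboundary expansion $\veps_i$, and
$\veps=\min_{0\le i\le k}\frac{(k+2)\veps_i}{k+1-i}$. This is at most
$\frac{k+2}{k+1}\veps_0$, so the stars $\veps$-expand by \S\ref{subsec:stars}.
The role of $\eta$ is played there by $\veps/((k+1)^22^{2k+6})$, which is
smaller than our $\eta$. The same holds for $\veps'$ and $\eta'$. Thus our
hypotheses are weaker and our thresholds $\gamma,\gamma'$ are larger.
\end{remark}

\subsection{Roots}

Let $A\subseteq X(k)$, where $0\le k<d$. A \emph{rooting} of $A$ is a choice of
a vertex $c(x)\in x$ for every $x\in A$. A \emph{conflict} of $c$ is an ordered
pair $(x,x')$ of members of $A$ that are facets of a common $(k+1)$-face and
satisfy $c(x)\ne c(x')$. Consider the random faces
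\begin{equation}\label{EQ:pair}
z=\{v_0,\dots,v_{k-1}\},\qquad x=z\cup\{v_k\},\qquad x'=z\cup\{v_{k+1}\},
\end{equation}
and let $\kappa(c)$ be the probability that $(x,x')$ is a conflict. Note that
$(x,x')$ is a uniformly random ordered pair of distinct facets of a $w$-random
$(k+1)$-face. In the next lemma, $\eta$ is an arbitrary positive number.

\begin{lem}\label{LM:roots}
Let $X$ be $\alpha$-mixing, where $\alpha\le\min\{\eta^{2^k},1\}$ and
$0\le k<d$. Every $A\subseteq X(k)$ with $w(A)\le\eta^{2^{k+1}-1}$ has a
rooting $c$ with
\[
\kappa(c)\le 8(k+1)\,\eta\,w(A).
\]
\end{lem}

\begin{proof}
Note that $\alpha\le\eta$. We use induction on $k$. For $k=0$ there is only one
rooting, and \eqref{EQ:mix} gives
$\kappa(c)\le(w(A)+\alpha)w(A)\le2\eta\,w(A)$.

Let $k\ge1$, let $z,x,x'$ be as in \eqref{EQ:pair}, and put
$a(z)=\Pr[x\in A\mid z]$, so that $\E\,a(z)=w(A)$. Let $H$ be the set of
$(k-1)$-faces on which $a>4k\eta$. By Markov's inequality,
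\[
w(H)\le\frac{w(A)}{4k\eta}\le(\eta^2)^{2^k-1}.
\]
The induction hypothesis, with $\eta^2$ in place of $\eta$, gives a rooting
$c_H$ of $H$ with
\[
\kappa(c_H)\le 8k\eta^2\,w(H)\le2\eta\,w(A).
\]
Define $c$ as follows. A face of $A$ having a facet in $H$ picks one such facet
and copies its root. The other faces of $A$ are rooted arbitrarily.

\emph{Conflicts with $z\notin H$.} By \eqref{EQ:mix} in $X_z$, we have
$\Pr[x,x'\in A\mid z]\le(a(z)+\alpha)a(z)\le(4k+1)\eta\,a(z)$. So these
conflicts have total probability at most $(4k+1)\eta\,w(A)$.

\emph{Conflicts with $z\in H$.} One of $c(x)$, $c(x')$ differs from $c_H(z)$.
If $c(x)$ does, then $z$ forms a conflict of $c_H$ with one of the $k$ other
facets of $x$, namely the one whose root $x$ copied. Since $z$ is a uniformly
random facet of the $w$-random face $x$, a union bound shows that this has
probability at most $k\,\kappa(c_H)$. The same holds for $x'$.

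Altogether,
$\kappa(c)\le(4k+1)\eta\,w(A)+2k\,\kappa(c_H)\le(8k+1)\eta\,w(A)$.
\end{proof}

\subsection{Proof of Theorem~\ref{TH:small}}

Take the rooting $c$ of $\supp f$ given by Lemma~\ref{LM:roots}. Let
$f_v\in C^k_v$ agree with $f$ on the faces rooted at $v$ and vanish elsewhere.
Then $f=\sum_vf_v$, and the supports are disjoint.

\emph{Each piece expands.} For $b\in\delta C^{k-1}_v$, local minimality gives
\[
\|f-f_v\|+\|f_v\|=\|f\|\le\|f-b\|\le\|f-f_v\|+\|f_v-b\|.
\]
Hence $\dist(f_v,\delta C^{k-1}_v)=\|f_v\|$. Summing \eqref{EQ:star} over $v$,
we get $\sum_v\|\delta f_v\|\ge\veps\|f\|$.

\emph{Little cancels.} Fix $y\in X(k+1)$, and let $t$ be the number of distinct
roots of the facets of $y$ lying in $\supp f$. At most $t$ terms of the sum
$\delta f(y)=\sum_v\delta f_v(y)$ are nonzero. If $t\le1$, nothing cancels. If
$t\ge2$, there are at least $t(t-1)\ge t$ conflicts among the facets of $y$. In
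both cases,
\[
\#\{v:\delta f_v(y)\ne0\}\le\mathbf 1[\delta f(y)\ne0]
+\#\{\text{conflicts among the facets of }y\}.
\]
Averaging over $y$ with respect to $w$ yields
\begin{equation}\label{EQ:split}
\sum_v\|\delta f_v\|\le\|\delta f\|+(k+1)(k+2)\,\kappa(c)
\le\|\delta f\|+\frac{\veps}{2}\|f\|.
\end{equation}
The left side is at least $\veps\|f\|$, and the theorem follows. \qed

\subsection{Proof of Theorem~\ref{TH:ltg}}\label{subsec:greedy}

Parts (i) and (ii) follow from Theorem~\ref{TH:opp} and from
Theorem~\ref{TH:small} in dimensions $k$ and $k+1$. Part (iii) follows from
them by the argument of \cite{KKL,EK}, which we include.

If $f\in Z^k$ and $\|f\|\le\gamma$, then an element of least norm in $f+B^k$ is
a locally minimal cocycle, and it is $0$ by (i). Thus
\begin{equation}\label{EQ:distance}
f\in Z^k,\ \|f\|\le\gamma\quad\Longrightarrow\quad f\in B^k.
\end{equation}

Now let $f\in C^k$ be arbitrary. A \emph{move at $v$} subtracts an element of
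$C^k_v$ from the current cochain so that the norm of its coboundary strictly
decreases. Starting from $f$, make moves in any order until none is available,
and call the result $f'$. Put $N=|X(d)|$. The weights of $(k+1)$-faces are
multiples of $1/(\binom{d+1}{k+2}N)$, so there are at most
$\binom{d+1}{k+2}N\|\delta f\|$ moves. Each changes the cochain on a set of
weight at most $(k+1)w(v)\le\frac{(k+1)Q}{(d+1)N}$. At the end, $\delta f'$ is
a locally minimal cocycle of norm at most $\|\delta f\|$. By (ii), therefore,
\begin{equation}\label{EQ:greedy}
\|\delta f\|\le\gamma'\quad\Longrightarrow\quad
f'\in Z^k\ \text{ and }\ \|f-f'\|\le K\|\delta f\|.
\end{equation}
If instead $\|\delta f\|>\gamma'$, then $\|\delta f\|\ge\gamma'\dist(f,Z^k)$,
because distances are at most $1$. \qed

\section{Rate Conservation}\label{sec:rate}

In this section, $\F$ has characteristic $p>0$ and $\calF$ is an $\F$-sheaf on
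$X$. Every covering of $X$ carries the pullback of $\calF$, which we omit from
the notation.

\begin{lem}\label{LM:cover}
If $Y\to X$ is a $C_p$-Galois covering, then $\dim Z^j(Y)\le p\dim Z^j(X)$ for
all $j$.
\end{lem}

\begin{proof}
The automorphism $\sigma$ acts on $Z^j(Y)$ by $f\mapsto f\circ\sigma$. The
kernel of $T=\sigma-1$ consists of the cocycles that are constant on fibres, so
it is a copy of $Z^j(X)$. In characteristic $p$ we have $T^p=\sigma^p-1=0$.
Hence $\dim Z^j(Y)=\dim\ker T^p\le p\dim\ker T$.
\end{proof}

\begin{thm}\label{TH:rate}
If $Y\to X$ is a composition of $C_p$-Galois coverings, then
\[
\frac{\dim Z^k(Y)}{\dim C^k(Y)}\ge\frac{h^k(X)-h^{k+1}(X)}{\dim C^k(X)}
\]
whenever $C^k(X)\neq 0$.
\end{thm}

\begin{proof}
Let $p^r$ be the degree, so that $\dim C^k(Y)=p^r\dim C^k(X)$. Since $\delta$
maps $C^k(Y)$ into $Z^{k+1}(Y)$, applying Lemma~\ref{LM:cover} $r$ times gives
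\[
\dim Z^k(Y)\ge\dim C^k(Y)-\dim Z^{k+1}(Y)
\ge p^r\big(\dim C^k(X)-\dim Z^{k+1}(X)\big).
\]
By rank and nullity, the last bracket equals $\dim Z^k(X)-h^{k+1}(X)$, and
$\dim Z^k(X)\ge h^k(X)$.
\end{proof}

\section{From One Sheaf to an Infinite Family of LTCs}\label{sec:tower}

\begin{thm}[Tower Paradigm]\label{TH:tower}
Let $\F$ be a finite field of characteristic $p$, let $X$ be a strongly
connected $d$-complex, and let $0\le k\le d-2$. Let $\calF$ be an $\F$-sheaf on
$X$ with $\calF(x)=\Sigma=\F^m$ for all $x\in X(k)$ and with $B^k(X,\calF)=0$
(which is automatic for $k=0$). Assume:
\begin{enumerate}[label=(t\arabic*)]
\item there is an infinite tower $\cdots\to X_2\to X_1\to X_0=X$ of
$C_p$-Galois coverings with every $X_r$ connected;
\item conditions (1) and (2) of Theorem~\ref{TH:ltg} hold for some
$\veps,\veps'>0$;
\item $h^k(X,\calF)>h^{k+1}(X,\calF)$.
\end{enumerate}
Let $\calF_r$ be the pullback of $\calF$ to $X_r$. Then the codes
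$Z^k(X_r,\calF_r)\subseteq\Sigma^{X_r(k)}$, with their $(k+2)$-query testers,
have rate, relative distance and soundness bounded below by positive constants
independent of $r$. A constant fraction of errors can be corrected in linear
time.

The bound on the rate does not require (t2), and the other conclusions do not
require (t3).
\end{thm}

\begin{proof}
The bound on the rate is Theorem~\ref{TH:rate}.

The links of nonempty faces of $X_r$, with their coefficients, are copies of
those of $X$, and $X_r$ is connected. So Theorem~\ref{TH:ltg} applies to every
$(X_r,\calF_r)$ with the same $\veps,\veps',Q$. The condition $B^k=0$ says that
all restriction maps from $(k-1)$-faces to $k$-faces vanish, so it also passes
to $\calF_r$. By Theorem~\ref{TH:ltg}(iii) and \eqref{EQ:ham}, the relative
distance is at least $\gamma/Q$ and the soundness is at least
$\min\{\gamma',K^{-1}\}/Q^2$.

The decoder is the procedure $f\mapsto f'$ of \S\ref{subsec:greedy}. Put
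\[
\tau=\min\Big\{\frac{\gamma'}{k+2},\ \frac{\gamma}{1+(k+2)K}\Big\},
\]
and suppose that $|f-f_0|\le\tau/Q$ for a codeword $f_0$. Then
$\|f-f_0\|\le\tau$, so $\|\delta f\|\le(k+2)\tau\le\gamma'$. By
\eqref{EQ:greedy}, $f'$ is a codeword with
$\|f'-f_0\|\le(1+(k+2)K)\tau\le\gamma$. By \eqref{EQ:distance}, $f'=f_0$.

To run the procedure, keep a list of vertices, initially containing all of
them. Repeatedly remove a vertex $v$ from the list and search $C^k_v$ for a
move. If there is one, make it and append $v$ and its neighbours to the list.
Whether a move is available at a vertex depends only on the current coboundary
on the faces containing that vertex. Hence every vertex admitting a move is on
the list, and we may stop when the list is empty. As in \cite{FK22}, field
operations and access to the complex and the sheaf have unit cost. Each step
then takes time bounded in terms of $(X,\calF)$. There are at most
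$\binom{d+1}{k+2}|X_r(d)|$ moves, each appending boundedly many vertices. Since
$|X_r(j)|=p^r|X(j)|$ for all $j\ge0$, the total time is $O(|X_r(k)|)$.
\end{proof}

\begin{remark}
By Remark~\ref{RM:compare}, condition (t2) of \cite[Theorem~11.1]{FK22} implies
ours. For $k=0$, the $2$-query case, Theorem~\ref{TH:tower} therefore contains
that theorem exactly as printed. For $k>0$ we have corrected two misprinted
indices. The printed statement has $B^{k-1}=0$ and $h^0>h^1$, whereas the
results invoked in its proof require $B^k=0$ and $h^k>h^{k+1}$, as assumed
here.
\end{remark}

\end{document}
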